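\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\mred}{\twoheadrightarrow}
\newcommand{\conv}{=_\beta}
\newcommand{\nconv}{\neq_\beta}
\newcommand{\hat@}{}
\newcommand{\hd}[1]{\to_{h,#1}}
\newcommand{\clk}[2]{c_{#1}(#2)}
\newcommand{\lst}[1]{\langle #1\rangle}

\begin{document}

\title{An Elementary Proof of the Discrimination Theorem\\
for Clocked B\"ohm Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clocked B\"ohm trees record the head steps spent on each node of a
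B\"ohm tree. Endrullis, Hendriks and Klop showed that a `simple'
$\lambda$-term cannot be slower, at infinitely many nodes, than a term
convertible with it. We derive this theorem from one lemma that reorders
a finite reduction, followed by one induction. No developments,
residuals or infinite reductions are needed. The same induction proves
that reduction accelerates clocks and that $n$ steps from a simple term
save at most $n$ ticks in the whole tree. It covers ordinary and atomic
clocks at once, and applies to L\'evy--Longo and Berarducci trees as
well. As an application we separate all fixed point combinators obtained
from Curry's by B\"ohm and Scott vectors.
\end{abstract}

\begin{quotation}
\noindent
Now, if you only kept on good terms with him, he'd do almost anything
you liked with the clock.\\[0.75ex]
\hspace*{\fill} L.~Carroll, \emph{Alice's Adventures in Wonderland}.
\end{quotation}

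\section{Introduction}

All fixed point combinators (fpc's) share one B\"ohm tree, so that tree
is of no help in showing that two of them are inconvertible. Endrullis,
Hendriks and Klop~\cite{ehk} added to each node a \emph{clock}: the
number of head steps that produce the node or, in the \emph{atomic}
version, the list of their positions. Their main theorem concerns
\emph{simple} terms, whose tree is computed without copying redexes. If
a simple reduct of $M$ is slower than a reduct of $N$ at infinitely many
nodes, then $M\nconv N$. How much rewriting theory does it take to prove
this?

The proof in~\cite{ehk} has two parts. The first shows that reduction
never slows a clock. It passes to multi-steps, projects them
orthogonally over head steps, and continues corecursively. The second
shows that reducing a simple term changes only finitely many clocks. It
tiles with another set of diagrams and counts the cancelled steps. The
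journal version~\cite{ehkp} also works with complete developments. The
later clocked $\lambda$-calculus~\cite{clc} obtains the trees as
infinite normal forms in an extended calculus, which is shown to be
infinitarily confluent and normalizing.

We replace both parts by one observation. Until the head redex
$(\lambda y.A)B$ is contracted, the steps in $A$ and the steps in $B$
are independent. So we can contract the head redex at once, then do all
the steps in the copies of $B$, and only then those in $A$. This is
always a valid reduction, which gives the first part. For a simple redex
it is no longer than the original, which gives the second. The entire
argument consists of Lemma~\ref{lem:first}, Proposition~\ref{prop:ticks}
and Theorem~\ref{thm:main}. It also avoids a difficulty that the tiling
in~\cite{ehk} passes over: a reduct of a simple term need not be simple
(Remark~\ref{rem:order}).

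The theorem and its notions are due to~\cite{ehk}. So are the idea of
charging each lost tick to a step of the given reduction, and the final
appeal to confluence. Moving head steps to the front is a classical
device from proofs of standardization~\cite[Section~11.4]{bar},
\cite{tak}. That reducing arguments before they are copied keeps
reductions short is also familiar, for instance from the work of
Khasidashvili and S{\o}rensen on shortest developments; see~\cite{sor}.
Our contribution is to use such a reordering, with its length counted,
in place of the projections.

\section{Preliminaries}

We write $\equiv$ for identity of terms up to renaming of bound
variables, $\to$ for a $\beta$-step, $\to^n$ for $n$ steps, $\mred$ for
any finite number of steps, and $\conv$ for convertibility. Positions
are words over $\{0,1,2\}$, the letters denoting the body of an
abstraction and the left and right part of an application. The empty
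word is $\epsilon$.

A term is either a \emph{head normal form (hnf)}
$\lambda\vec x.zM_1\ldots M_k$, or admits exactly one \emph{head step}
\[
  M\equiv\lambda\vec x.(\lambda y.A)B\,\vec C
  \;\hd{q}\;
  \lambda\vec x.A[B/y]\,\vec C\equiv M^\circ .
\]
The position $q$ of the \emph{head redex} $(\lambda y.A)B$ depends only
on the lengths of $\vec x$ and $\vec C$.

We take three textbook facts for granted~\cite{bar}. Convertible terms
have a common reduct (Church--Rosser). A term reduces to an hnf if and
only if its head reduction terminates. Convertible terms have the same
B\"ohm tree. The last two serve only to make clocks well defined and
comparable.

\begin{definition}[Clocks~\cite{ehk}]\label{def:clock}
The \emph{nodes} $p$ of a term $M$ are sequences of positive integers,
and each has an \emph{atomic clock} $\clk{M}{p}$, which is a list of
positions. A term without hnf has no nodes. If
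\[
  M\hd{q_1}\cdots\hd{q_\ell}\lambda\vec x.zM_1\ldots M_k ,
\]
then the nodes of $M$ are the root $\epsilon$ and the sequences $ip$
with $p$ a node of $M_i$, and
\[
  \clk{M}{\epsilon}=\lst{q_1,\ldots,q_\ell},\qquad
  \clk{M}{ip}=\clk{M_i}{p}.
\]
The \emph{ordinary clock} at $p$ is the length $|\clk{M}{p}|$. We write
$\sigma\sqsubseteq\tau$ if the list $\sigma$ is a (not necessarily
contiguous) subsequence of $\tau$.
\end{definition}

The nodes correspond to the annotated positions in the clocked B\"ohm
tree of~\cite{ehk}. Convertible terms have the same nodes. There are
finitely many nodes of each length, so `eventually' in the sense
of~\cite{ehk} means `at all but finitely many nodes'.

\begin{definition}[Simple terms~\cite{ehk}]\label{def:simple}
A redex $(\lambda y.A)B$ is \emph{simple} if $y$ has at most one free
occurrence in $A$, or $B$ is a normal form. A term is \emph{simple} if
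all head steps recorded in its clocks contract simple redexes.
\end{definition}

Thus simplicity passes from $M$ to $M^\circ$, and from an hnf to its
arguments.

\section{Clock Behaviour under Reduction}\label{sec:main}

We begin by moving one head step to the front of a reduction.

\begin{lemma}\label{lem:first}
Let $M\hd{q}M^\circ$, and consider a reduction $M\to^n N$.
\begin{enumerate}
\item\label{it:keep}
If it contains no head step, then $N\hd{q}N^\circ$ and
$M^\circ\to^m N^\circ$ for some $m$.
\item\label{it:lose}
If it contains a head step, then $M^\circ\to^m N$ for some $m$.
\end{enumerate}
If the head redex of $M$ is simple, we can take $m\le n$
in~\ref{it:keep} and $m\le n-1$ in~\ref{it:lose}.
\end{lemma}

\begin{proof}
Let $M\equiv\lambda\vec x.(\lambda y.A)B\,\vec C$. In a term of this
shape, every step except the head step lies inside $A$, $B$ or $\vec C$,
and preserves the shape. Follow the reduction until just before its
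first head step, or to its end if there is none. We arrive at
$P\equiv\lambda\vec x.(\lambda y.A')B'\,\vec C'$ after $a$ steps in $A$,
$b$ steps in $B$ and $c$ steps in $\vec C$. Then $P\hd{q}P^\circ$. If
$y$ has $j$ free occurrences in $A$, we have
\[
  M^\circ\equiv\lambda\vec x.A[B/y]\,\vec C
  \;\to^{jb}\;\lambda\vec x.A[B'/y]\,\vec C
  \;\to^{a+c}\;\lambda\vec x.A'[B'/y]\,\vec C'\equiv P^\circ ,
\]
because a step remains a single step under substitution. For a simple
redex, $j\le1$ or $b=0$, so the displayed reduction has at most $a+b+c$
steps.

In case~\ref{it:keep} we have $P\equiv N$ and $n=a+b+c$, and we are
done. In case~\ref{it:lose} the given reduction continues with
$P\to P^\circ$. Append its remaining $n-(a+b+c)-1$ steps, from $P^\circ$
to $N$, to the displayed reduction.
\end{proof}

\begin{proposition}\label{prop:ticks}
Let $M\to^n N$. Then $\clk{N}{p}\sqsubseteq\clk{M}{p}$ for every node
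$p$. If $M$ is simple, then moreover
\[
  \sum_p\bigl(|\clk{M}{p}|-|\clk{N}{p}|\bigr)\;\le\;n .
\]
\end{proposition}

\begin{proof}
It suffices to prove both claims for the nodes of length less than $d$,
for every $d$. We use induction on $d$ and, for fixed $d$, on the length
of the head reduction of $M$, with $N$ and $n$ arbitrary. If $d=0$ or
$M$ has no hnf, there are no nodes to consider.

Suppose $M\equiv\lambda\vec x.zM_1\ldots M_k$. Then
$N\equiv\lambda\vec x.zN_1\ldots N_k$ with $M_i\to^{n_i}N_i$ and
$n_1+\cdots+n_k=n$. Both root clocks are empty. Apply the hypothesis for
$d-1$ to each $M_i\to^{n_i}N_i$ and add up.

Suppose $M\hd{q}M^\circ$. The clocks of $M$ are those of $M^\circ$ with
$q$ prefixed at the root. Apply the induction hypothesis to the
reduction from $M^\circ$ given by Lemma~\ref{lem:first}. In
case~\ref{it:keep}, the clocks of $N$ are likewise those of $N^\circ$
with $q$ prefixed at the root. This preserves the subsequence relation
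and the sum, which for simple $M$ is at most $m\le n$. In
case~\ref{it:lose}, $q$ is prefixed on the side of $M$ only. This
preserves the subsequence relation and adds $1$ to the sum, which for
simple $M$ is then at most $m+1\le n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be simple and $M\conv N$. Then
$\clk{M}{p}\sqsubseteq\clk{N}{p}$, and hence
$|\clk{M}{p}|\le|\clk{N}{p}|$, for all but finitely many nodes $p$.
\end{theorem}

\begin{proof}
Choose a common reduct, $M\to^n P$ and $N\mred P$. By
Proposition~\ref{prop:ticks}, $\clk{M}{p}=\clk{P}{p}$ with at most $n$
exceptions, and $\clk{P}{p}\sqsubseteq\clk{N}{p}$ for all $p$.
\end{proof}

Proposition~\ref{prop:ticks} contains Propositions~21 and~25
of~\cite{ehk}. The discrimination criteria of that paper (Theorems~22
and~27 and Proposition~28, and their atomic versions) now follow.

\begin{corollary}\label{cor:disc}
Compare clocks either as numbers by $\le$, or as lists by $\sqsubseteq$,
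smaller meaning faster. Each of the following conditions implies
$M\nconv N$.
\begin{enumerate}
\item\label{it:general}
For some reduct $N'$ of $N$, no reduct of $M$ has the B\"ohm tree of
$N'$ and is at least as fast as $N'$ at every node.
\item\label{it:one}
Some simple reduct $M'$ of $M$ is strictly slower than some reduct $N'$
of $N$ at infinitely many nodes.
\item\label{it:two}
$M$ and $N$ are simple and their clocks differ at infinitely many nodes.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose $M\conv N$. A common reduct of $M$ and $N'$
refutes~\ref{it:general}, by Proposition~\ref{prop:ticks}.
Theorem~\ref{thm:main} for $M'\conv N'$ refutes~\ref{it:one}. The same
theorem, used in both directions, refutes~\ref{it:two}.
\end{proof}

\begin{remark}\label{rem:order}
The order of the steps in Lemma~\ref{lem:first} matters. With
$I=\lambda x.x$, consider
\[
  M\equiv\bigl(\lambda y.(\lambda u.z)((\lambda v.vv)y)\bigr)(II)
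  \to\bigl(\lambda y.(\lambda u.z)(yy)\bigr)(II)
  \to\bigl(\lambda y.(\lambda u.z)(yy)\bigr)I .
\]
The term $M$ is simple, as it reaches $z$ by two simple head steps. The
middle term is not. Projecting these two steps one by one over the head
step of $M$ gives three steps, because $II$ gets copied. So the diagrams
for simple terms in the proof of~\cite[Proposition~25]{ehk} cannot just
be pasted along a reduction. Lemma~\ref{lem:first} contracts $II$ first
and needs two steps. It assumes nothing about the intermediate terms.
\end{remark}

\section{The B\"ohm and Scott Vectors}

We now recover the inconvertibility results of~\cite{ehk} for the
B\"ohm and Scott constructions by a single calculation. Put
\begin{gather*}
  Y_0=\lambda f.(\lambda a.f(aa))(\lambda a.f(aa)),\qquad
  \delta=\lambda ab.b(ab),\\
  S=\lambda abc.ac(bc),\qquad T=\lambda abc.bc(abc).
\end{gather*}
Here $\delta$ and $T$ are the normal forms of $SI$ and $SS$. A
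\emph{block} is either the one-letter word $\delta$ or a word
$TS\ldots SI$ with zero or more letters $S$. Up to conversion, the
blocks are B\"ohm's fpc-generating vector and those that~\cite{ehk}
extracts from the Scott sequence. For a word $w=w_1\ldots w_L$ we write
$Y_0w$ for the term $Y_0w_1\ldots w_L$. The simple reducts used below
follow~\cite{ehk}; we allow the two kinds of block to be mixed.

\begin{proposition}\label{prop:free}
If $w$ and $w'$ are different concatenations of blocks, then
$Y_0w\nconv Y_0w'$.
\end{proposition}

\begin{proof}
For each $w$ we give a reduct $Q$ of $Y_0wx$ that head reduces to $xQ$
by simple steps, and show that the positions of these steps determine
$w$. Such a $Q$ is simple and has this list as its clock at each of its
infinitely many nodes, so Corollary~\ref{cor:disc}\ref{it:two} applies.

For the empty word take $Q\equiv(\lambda a.x(aa))(\lambda a.x(aa))$,
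with list $\lst{\epsilon}$. All other lists will be longer. Let $L\ge1$
and put $w_{L+1}=x$. Let $D$ be the normal form of $\lambda a.w_1(aa)$,
that is, $\lambda ab.b(aab)$ or $\lambda abc.bc(aabc)$. For
$1\le j\le L+1$ define $P_j\equiv DDw_2\ldots w_j$ and
\[
  E_j\equiv
  \begin{cases}
    w_j\,P_j\,w_{j+1}\ldots w_{L+1}
      &\text{if } w_j\in\{\delta,T,x\},\\
    w_j\,w_{j+1}\,P_{j+1}\,w_{j+2}\ldots w_{L+1}
      &\text{if } w_j\in\{S,I\}.
  \end{cases}
\]
Then $Y_0wx\mred Q\equiv P_{L+1}$ and $E_{L+1}\equiv xQ$. We have the
head reductions
\begin{align*}
  \delta\,P_j\,w_{j+1}&\to^2 w_{j+1}P_{j+1},&
  T\,P_j\,w_{j+1}w_{j+2}&\to^3 w_{j+1}w_{j+2}P_{j+2},\\
  I\,w_{j+1}&\to w_{j+1},&
  S\,w_{j+1}P_{j+1}w_{j+2}&\to^3 w_{j+1}w_{j+2}P_{j+2}.
\end{align*}
The letters $\delta,I$ are followed by $\delta$, $T$ or $x$, and the
letters $T,S$ by $S$ or $I$. Hence $E_j$ head reduces to $E_{j+1}$ in
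$k_j$ steps, where $k_j=1,2,3,3$ for $w_j=I,\delta,T,S$ respectively.
These steps are simple: the only non-normal arguments are the $P_i$, and
they are substituted for variables that occur once. Moreover $Q$ has the
simple head redex $DD$, and its head step has the same position and
result as that of $E_1$. So $Q$ head reduces to $xQ$ by simple steps.

In $E_j$ the letter $w_j$ has $r+1$ arguments, where $r=L+1-j$. It
therefore contributes the positions
\[
  1^r,\;1^{r-1},\;\ldots,\;1^{r-k_j+1}.
\]
Read the whole list from the right. Its last entry, for which $r=1$,
gives $k_L$. Delete $k_L$ entries; the new last entry, for which $r=2$,
gives $k_{L-1}$. Continue until the list is empty. The numbers $k_j$
determine $w$, since a letter with $k_j=3$ is $T$ if it comes first or
follows $\delta$ or $I$, and is $S$ otherwise.
\end{proof}

\begin{example}
The words $\delta^n$ give the B\"ohm sequence. With
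$B=\lambda abc.a(bc)$, the Scott sequence $BY_0I,\ BY_0SI,\ BY_0SSI,
\ldots$ corresponds up to conversion to the empty word, $\delta$, $TI$,
$TSI$, and so on. Neither sequence has repetitions. In particular
$BY_0\nconv BY_0S$. The words without $\delta$
give~\cite[Proposition~33]{ehk}.
\end{example}

\section{Clocked L\'evy--Longo and Berarducci Trees}

These trees arise by stopping head reduction earlier; see~\cite{kksv}
for the unclocked trees and their invariance under conversion. Call the
terms at which one stops \emph{final}.
\begin{enumerate}
\item
For L\'evy--Longo trees the final terms are $\lambda x.M_1$ and
$zM_1\ldots M_k$.
\item
For Berarducci trees they are the \emph{root-stable} terms, those that
do not reduce to a redex. They have the form $z$, $\lambda x.M_1$ or
$M_1M_2$.
\end{enumerate}
We call the displayed $M_i$ the \emph{components}. In
Definitions~\ref{def:clock} and~\ref{def:simple}, replace the hnf by the
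first final term of the head reduction, and its arguments by the
components.

\begin{proposition}
Proposition~\ref{prop:ticks}, Theorem~\ref{thm:main} and
Corollary~\ref{cor:disc} hold for clocked L\'evy--Longo and Berarducci
trees, with ordinary or atomic clocks.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:first} does not mention trees. The induction in
Proposition~\ref{prop:ticks} uses two properties of final terms:
\begin{enumerate}
\item[(a)]
a step from a final term lies in a component and yields a final term of
the same shape;
\item[(b)]
a non-final term $M$ has a head redex, and if $M\mred N$ without head
steps, then $N$ is not final (so the head step of $N$ is recorded in its
clock).
\end{enumerate}
For both kinds of tree, (a) is immediate and every non-final term has
the shape $(\lambda y.A)B\,\vec C$. Steps other than head steps preserve
this shape, which proves~(b) for L\'evy--Longo trees.

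For Berarducci trees, note that $M_1M_2$ is non-final exactly when $M_1$
reduces to an abstraction. A reduction without head steps contracts no
redex at the root, so it leads from $M_1M_2$ to some $N_1N_2$ with
$M_1\mred N_1$. By Church--Rosser, $N_1$ also reduces to an abstraction.
This proves~(b). The theorem and the corollary follow as before.
\end{proof}

\section{Concluding remarks}

The bound in Proposition~\ref{prop:ticks} is attained: the simple term
$z(Iz)\ldots(Iz)$ with $n$ arguments normalizes in $n$ steps and loses
$n$ ticks. Simplicity enters the proof only through the inequality
$jb\le b$ in Lemma~\ref{lem:first}.

Proposition~\ref{prop:free} establishes the freeness conjectured
in~\cite{ehk} for the B\"ohm and Scott vectors applied to Curry's fpc.
It relies on explicit simple reducts, and we make no claim about the
conjecture for an arbitrary initial fpc.

\end{document}
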